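\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\bfx}{{\mathbf x}}

\begin{document}

\title[Irrationality exponent and low complexity]{A short proof of the Bugeaud--Kaneko--Kim theorem on real numbers with low complexity expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p(n)$ be the number of distinct blocks of length $n$ in the $b$-ary expansion of an irrational number $\xi$. Bugeaud, Kaneko and Kim bounded $\limsup p(n)/n$ from below in terms of the irrationality exponent of $\xi$. When this exponent is $2$, their bound is $4/3$. We give a short, self-contained proof of their theorem, including its quantitative and combinatorial forms. The argument combines three repetitions near the beginning of the expansion, and it raises $4/3$ to $3/2$.
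\end{abstract}

\maketitle

\section{Introduction}

The irrationality exponent $\mu(\xi)$ of an irrational real number $\xi$ measures how closely rational numbers approach $\xi$. It is the supremum of the $\mu$ such that $|\xi - p/q| < q^{-\mu}$ for infinitely many fractions $p/q$. One always has $\mu(\xi) \ge 2$, with equality for almost every $\xi$. This paper concerns the principle that a number whose exponent is close to $2$ cannot have a very simple sequence of digits.

For an infinite word $\bfx = x_1 x_2 \ldots$ over a finite alphabet, the subword complexity $p(n,\bfx)$ is the number of distinct factors $x_{j+1} \ldots x_{j+n}$, $j \ge 0$. Morse and Hedlund \cite{MoHe38} proved that, unless $\bfx$ is ultimately periodic,
\begin{equation}\label{MH}
p(n+1,\bfx) \ge p(n,\bfx) + 1, \quad n \ge 1.
\end{equation}
When $b \ge 2$ is an integer and $\bfx$ is the sequence of $b$-ary digits of the fractional part of $\xi$, we write $p(n,\xi,b)$ for $p(n,\bfx)$.

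Adamczewski \cite{Adam10} noticed that $p(n,\xi,b) - n$ is unbounded if $\mu(\xi) = 2$. Bugeaud and Kim \cite{BuKi17,BuKi25} then estimated the lower and upper limits of $p(n,\xi,b)/n$ in terms of $\mu(\xi)$. For $\mu(\xi)=2$, they showed that the upper limit is at least $(1+\sqrt2)/2$. Bugeaud, Kaneko and Kim went further.

\begin{theorem}[{\cite[Theorem 1.3]{BKK}}]\label{BKK1}
Let $\xi$ be an irrational real number with finite irrationality exponent $\mu$, and let $b \ge 2$. Then $\limsup_{n \to \infty} p(n,\xi,b)/n$ is at least $4/3$ if $\mu = 2$, and at least
\begin{equation}\label{BKKbound}
1 + \frac{\mu + 1 - \sqrt{81 (\mu-2)^2 - 10 \mu + 29}}{8(\mu - 2)}
\end{equation}
if $\mu > 2$.
\end{theorem}

They derive this from a statement on the repetition function of \cite{BuKi19}, normalized as
$$
r(n,\bfx) = \min \{ j \ge 1 : x_{j+1} \ldots x_{j+n} = x_{i+1} \ldots x_{i+n} \text{ for some } 0 \le i < j \}.
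$$

\begin{theorem}[{\cite[Theorem 1.4]{BKK}}]\label{BKK2}
Suppose that the infinite word $\bfx$ over $\{0, \ldots, b-1\}$ is not ultimately periodic and that $\rho = \limsup_{n \to \infty} p(n,\bfx)/n$ is less than $4/3$. Then
\begin{equation}\label{BKKrep}
\liminf_{n \to \infty} \frac{r(n,\bfx)}{n} \le 1 - \frac{4-3\rho}{2(1+2\rho)(2-\rho)}
\end{equation}
and
\begin{equation}\label{BKKmu}
\mu \Bigl( \sum_{j \ge 1} \frac{x_j}{b^j} \Bigr) \ge 2 + \frac{4-3\rho}{\rho (9- 4\rho)}.
\end{equation}
\end{theorem}

Our aim is to give a simpler proof of these two theorems. It leads to a stronger bound.

\begin{theorem}\label{thm1}
Let $\xi$ be an irrational real number with finite irrationality exponent $\mu$. For every integer $b \ge 2$, we have
$$
\limsup_{n \to \infty} \frac{p(n,\xi,b)}{n} \ge \frac{\mu+1}{\mu(\mu-1)^2}.
$$
In particular, the upper limit is at least $3/2$ if $\mu = 2$.
\end{theorem}

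This bound exceeds $1$ for $\mu < 2.205\ldots$, while \eqref{BKKbound} does so for $\mu < 2.2$. Near the end of that range the bound of \cite{BuKi25}, which is non-trivial for $\mu < 2.324\ldots$, is better than both. The constant $3/2$ cannot be replaced by a number greater than $5/3$, the value of the upper limit for the binary expansion of $\sum_{m \ge 1} 2^{-2^m}$; see for instance \cite{Yu26}.

Theorems \ref{BKK1}, \ref{BKK2} and \ref{thm1} all follow from the next result, in which $\bfx$ need not be recurrent.

\begin{theorem}\label{thm2}
Let $\bfx$ be an infinite word over a finite alphabet which is not ultimately periodic, and let $\theta \ge 1$. If $\liminf_{n \to \infty} r(n,\bfx)/n \ge 1/\theta$, then
$$
\limsup_{n \to \infty} \frac{p(n,\bfx)}{n} \ge \frac{\theta+2}{\theta^2(\theta+1)}.
$$
\end{theorem}

The proof in \cite{BKK} follows the reduced Rauzy graphs and the non-recurrent prefixes of $\bfx$ through all large orders. It treats the words with bounded cycles separately and, for the others, examines nine possible beginnings. We start from the same point: after a prefix, $\bfx$ is a concatenation of two words $U$ and $V$, read on the two cycles of a Rauzy graph. We then look only at what precedes the first two blocks $U$. Each of them comes after a stretch of period $|V|$, which gives two repetitions, and matching the two stretches gives a third. Eliminating the lengths of the stretches from the three resulting inequalities leaves a single estimate, valid however $\bfx$ begins (Proposition~\ref{three}). This replaces the case analysis, and the evolution of the graphs reduces to at most two substitutions $(U,V) \mapsto (UV,V)$ (Proposition~\ref{dichotomy}).

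The other ingredients are known, and we prove what we need of them. The description of words of low complexity by graphs with two cycles goes back to Rauzy \cite{Rauz83} and to Arnoux and Rauzy \cite{ArRa91}; see also \cite{Aber03,CrPa23,Hein02}. The ideas of charging the initial prefix to the complexity and of counting two families of right-special suffixes are used in \cite[Lemmas 2.7 and 3.1]{BKK}. The substitution above is the classical one from the theory of Sturmian words \cite[Chapter 2]{Loth02}.

\section{Auxiliary lemmas}

From now on, $\bfx$ is an infinite word over a finite alphabet which is not ultimately periodic, and we abbreviate $p(n,\bfx)$ and $r(n,\bfx)$ to $p(n)$ and $r(n)$. The length of a finite word $w$ is written $|w|$. We say that $x_{j+1} \ldots x_{j+n}$ occurs at \emph{position}~$j$.

\subsection{Repetitions and rational approximation}

The only arithmetical input is the following standard fact; see \cite[Lemma 3.6]{BuKi17}.

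\begin{lemma}\label{approx}
If $\bfx$ is the $b$-ary expansion of a number $\xi$ with finite irrationality exponent $\mu$, then $\liminf_{n \to \infty} r(n)/n \ge 1/(\mu-1)$.
\end{lemma}

\begin{proof}
The factor of length $n$ at position $j = r(n)$ also occurs at a position $i < j$. Hence $\bfx$ and $x_1 \ldots x_i (x_{i+1} \ldots x_j)^\infty$ have the same first $j+n$ letters. It follows that $\xi$ is within $b^{-j-n}$ of a fraction with denominator $b^i(b^{j-i}-1) < b^j$. For every fixed $\nu > \mu$, this gives $j + n \le \nu j + O(1)$, that is, $n \le (\nu - 1) r(n) + O(1)$.
\end{proof}

\subsection{Right-special words and the Rauzy graph}

A factor of $\bfx$ is \emph{right-special} if it can be extended to the right, as a factor of $\bfx$, by two different letters. Its suffixes are then right-special too. Since every factor has at least one extension, $p(m+1) - p(m)$ is at least the number of right-special factors of length~$m$.

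The \emph{Rauzy graph} of order $m$ has the factors of length $m$ as vertices and the factors of length $m+1$ as edges, each edge going from its prefix to its suffix. Reading $\bfx$ from left to right defines an infinite walk, which uses every edge.

\subsection{Frames}

The next definition records all that we need from a Rauzy graph. Products of words are ordinary concatenations.

\begin{definition}
A \emph{frame} of $\bfx$ consists of non-empty words $w, U, V$, a sequence of blocks $C_0, C_1, C_2, \ldots$ in $\{U,V\}$, and a factorization
$$
\bfx = P \, W C_1 C_2 \ldots
$$
with the following properties.
\begin{enumerate}
\item[(F1)] The words $U$ and $V$ begin with different letters, and $w$ is the longest common suffix of $wU$ and $wV$.
\item[(F2)] The word $W$ is a suffix of $wC_0$ and is longer than $w$.
\item[(F3)] We have $p(|w|+1) \ge |P| + |U| + |V|$.
\end{enumerate}
For any frame, we put
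$$
n = |w|, \quad k = |U|, \quad \ell = |V|, \quad s = |P|, \quad t = |W| - n,
$$
and we call $n$ its \emph{order}.
\end{definition}

The definition is symmetric in $U$ and $V$. Both occur infinitely often among the blocks, because $\bfx$ is not ultimately periodic. As $W$, $wU$ and $wV$ end with $w$, every block $C_i$ with $i \ge 1$ is preceded by $w$ in $\bfx$. Moreover, $wUV$ and $wVU$ both end with $w$ although $UV \ne VU$, whence
\begin{equation}\label{kl}
n < k + \ell.
\end{equation}

\begin{lemma}\label{exist}
If $\limsup_{m \to \infty} p(m)/m < 2$, then $\bfx$ has frames of arbitrarily large order.
\end{lemma}

\begin{proof}
There are arbitrarily large $m$ with $p(m+1) = p(m)+1$. In the Rauzy graph of such an order, one vertex $v$ has two outgoing edges and every other vertex has one. The walk of $\bfx$ cannot close a cycle avoiding $v$, since it would stay on it forever. Thus it reaches $v$ along a path without repeated vertices, and then runs through simple cycles from $v$ to $v$. Such a cycle is determined by its first edge, so there are two of them. They spell words $vU$ and $vV$, where $U$ and $V$ begin with different letters, and they have $k = |U|$ and $\ell = |V|$ edges.

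The two cycles leave $v$ by different edges and, once they meet, stay together until $v$. Their common edges are therefore the last $e$ edges of each, for some $e$ with $0 \le e < \min\{k,\ell\}$. So the longest common suffix $w$ of $vU$ and $vV$ has length $m+e$ and is shorter than both. As $w$ ends with $v$, we get (F1).

Let $s$ be the number of edges that the walk uses before it first takes an edge of one of the two cycles, and let $P$ be the prefix of $\bfx$ of length $s$. These $s$ edges lie on the initial path, so they are distinct. Hence $p(m+1) \ge s + k + \ell - e$, and \eqref{MH} gives $p(m+e+1) \ge s+k+\ell$. This is (F3).

The rest of the walk stays on the cycles. Thus the part of $\bfx$ after $P$ is a suffix of a word $vC_0C_1 \ldots$ with $C_i \in \{U,V\}$, and it is obtained from $wC_0C_1 \ldots$ by deleting some initial letters. Deleting exactly $|C_0|$ letters leaves $wC_1C_2\ldots$. After discarding initial blocks and renumbering, we may therefore assume that fewer than $|C_0|$ letters are deleted. This gives (F2).
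\end{proof}

\section{Evolution of the frames}

For $X, X'$ in $\{U,V\}$, we say that the \emph{pair} $XX'$ occurs at the index $i \ge 0$ if $C_i = X$ and $C_{i+1} = X'$.

\begin{proposition}\label{dichotomy}
If $\limsup_{m \to \infty} p(m)/m < 2$, then $\bfx$ has frames of arbitrarily large order which satisfy one of the following conditions:
\begin{enumerate}
\item[(a)] the pair $UU$ occurs at no index;
\item[(b)] $p(n+\ell+1) \ge s + k + 3\ell$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a frame of large order from Lemma~\ref{exist}, and name its words so that $C_0 = U$. If one of the pairs $UU$, $VV$ never occurs, then (a) holds, after exchanging $U$ and $V$ if necessary. Assume that both occur.

The pairs $VV$, $VU$ and $UV$ occur at positive indices, so $wVV$, $wVU$ and $wUV$ are factors of $\bfx$. In particular, $wV$ is right-special. So is the suffix $W$ of $wU$: the word $WV$ is a factor, and an occurrence of the pair $UU$ at any index, zero included, shows that $WU$ is a factor. By (F1), the suffixes of length $m$ of $W$ and of $wV$ are distinct when $n < m \le n + \min\{t,\ell\}$. Thus $p(m+1) \ge p(m)+2$ for these $m$. With \eqref{MH} and (F3), we obtain
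\begin{equation}\label{growth}
p(n+\ell+1) \ge s + k + 2\ell + \min\{t,\ell\}.
\end{equation}
If $t \ge \ell$, this is (b). If the pair $UU$ occurs at a positive index, then $wU$ is right-special as well. We may then name the two words so that $\ell \le k$, and the same count, applied to $wU$ and $wV$, gives (b).

There remains the case where $t < \ell$ and the pair $UU$ occurs only at the index $0$. Then $C_1 = U$, $C_2 = V$, and $C_3 C_4 \ldots$ can be regrouped into blocks $UV$ and $V$. Define $P'$ by $PW = P'w$, so that $|P'| = s+t$, and put
$$
w' = wV, \quad U' = UV, \quad V' = V, \quad W' = wUV, \quad C_0' = U'.
$$
This is again a frame. Indeed, $w'U' = wVUV$ ends with $wUV$, which gives (F2). The longest common suffix of $wUV$ and $w'V' = wVV$ is $wV$, which gives (F1). Finally, (F3) is \eqref{growth}.

We repeat the argument with the new frame, whose order is larger. The replacement changes $(t,k,\ell)$ into $(k,k+\ell,\ell)$. After two replacements we would have $t > \ell$, so no third one is needed.
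\end{proof}

\section{Repetitions in low complexity sequences}

The following estimate is the heart of the proof.

\begin{proposition}\label{three}
Let $1 \le \theta \le \sqrt 2$ and put $K = \theta^2(\theta+1)$. Suppose that there is $c \ge 0$ such that $m \le \theta r(m) + c$ for all $m \ge 1$. Given a frame of $\bfx$, put $\eps = 1$ if the pair $UU$ occurs at no index, and $\eps = 0$ otherwise. Then
\begin{equation}\label{key}
(\theta+2) n \le K (s+k+\ell) + (1-\eps)\ell + O(1),
\end{equation}
where the implied constant depends only on $c$.
\end{proposition}

\begin{proof}
We use the hypothesis in this form: if a factor of length $m$ occurs at position $h$ and also at an earlier position, then $m \le \theta h + c$.

Let $i < j$ be the two smallest indices, zero allowed, with $C_i = C_j = U$. Put
$$
Y = W C_1 \ldots C_i, \quad Z = w C_{i+1} \ldots C_j, \quad y = |Y| - n, \quad z = |Z| - n.
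$$
Then $y, z \ge 1$, and $Y$ and $Z$ occur in $\bfx$ at positions $s$ and $s+y$. The word $Y$ is a suffix of $wV^iU$, and $Z = wV^{j-i-1}U$. Since $wV$ ends with $w$, both $Y$ and $Z$ are suffixes of $wV^jU$.

The word $wV^j$ begins and ends with $wV^{j-1}$, so it has period $\ell$. Hence $Y$ and $Z$, deprived of their last $k$ letters, have period $\ell$. Put $d = k+\ell-n$, which is positive by \eqref{kl}. The prefix of $Y$ of length $|Y| - k - \ell = y-d$ occurs again $\ell$ letters later, and so does the prefix of $Z$ of length $z-d$. Therefore
\begin{align}
y - d &\le \theta (s+\ell) + c, \label{rep1} \\
z - d &\le \theta (s+y+\ell) + c, \label{rep2}
\end{align}
each inequality being trivial if its left-hand side is not positive.

Put $u = \min\{y,z\}$ and $u' = \max\{y,z\}$. The shorter of $Y$ and $Z$ is a suffix of the other. It has length $n+u$, and it occurs at positions $s+y-u$ and $s+y+z-u = s+u'$. If $\eps = 1$, both occurrences are followed by $V$. Therefore
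\begin{equation}\label{rep3}
n + u + \eps \ell \le \theta (s+u') + c.
\end{equation}

It remains to eliminate $y$ and $z$. With $H = d + \theta(s+\ell) + c$, inequalities \eqref{rep1} and \eqref{rep2} read $y \le H$ and $z \le H + \theta y$. Whichever of $y$ and $z$ is the larger, we have $u \le H$ and $u' \le H + \theta u$, whence
$$
\theta u' - u \le \theta H + (\theta^2-1) u \le (\theta^2+\theta-1) H.
$$
Inserting this in \eqref{rep3}, we get
$$
n + \eps\ell \le K(s+\ell) - \theta \ell + (\theta^2+\theta-1) d + O(1).
$$
Adding the equality $(\theta+1) n = (\theta+1)(k+\ell-d)$ yields
$$
(\theta+2) n \le K(s+\ell) + (\theta+1) k + (1-\eps)\ell + (\theta^2-2) d + O(1).
$$
As $\theta + 1 \le K$ and $\theta^2 \le 2$, this proves \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Put $\rho = \limsup_{m \to \infty} p(m)/m$ and $K = \theta^2(\theta+1)$. By \eqref{MH}, we have $\rho \ge 1$. The claimed bound $(\theta+2)/K$ is at most $3/2$, and it is less than $1$ if $\theta \ge \sqrt2$. So we may assume that $\rho < 2$ and $\theta < \sqrt 2$. Since the bound is continuous in $\theta$, we may increase $\theta$ slightly and assume that $\liminf r(m)/m > 1/\theta$. Then Proposition~\ref{three} applies.

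Take a frame given by Proposition~\ref{dichotomy}. In case (a), we infer from \eqref{key} and (F3) that
$$
(\theta+2) n \le K p(n+1) + O(1).
$$
In case (b), we infer from \eqref{key} and $\theta + 3 \le 2K$ that
$$
(\theta+2)(n+\ell) \le K(s+k+\ell) + (\theta+3)\ell + O(1) \le K p(n+\ell+1) + O(1).
$$
As $n$ is arbitrarily large, we conclude that $\rho \ge (\theta+2)/K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By Lemma~\ref{approx}, Theorem~\ref{thm2} applies with $\theta = \mu - 1$.
\end{proof}

We finish by checking that these bounds contain those of \cite{BKK}.

\begin{proof}[Proof of Theorems~\ref{BKK2} and \ref{BKK1}]
Let $\bfx$ and $\rho$ be as in Theorem~\ref{BKK2}, so that $1 \le \rho < 4/3$, and put
$$
\theta = 1 + \frac{4-3\rho}{\rho(9-4\rho)} > 1.
$$
The right-hand sides of \eqref{BKKrep} and \eqref{BKKmu} are $1/\theta$ and $1+\theta$. We have
$$
\frac1\theta = \frac{5(1+\rho)}{12} + \frac{(\rho-1)\bigl(10(\rho-1)^2+\rho\bigr)}{12(1+2\rho)(2-\rho)} \ge \frac{5(1+\rho)}{12} \ge \frac56 \sqrt\rho.
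$$
Hence $\theta \le 6/5$ and
$$
\rho \, \theta^2 \le \frac{36}{25} < \frac{16}{11} \le \frac{\theta+2}{\theta+1}.
$$
The conclusion of Theorem~\ref{thm2} thus fails for this $\theta$, so $\liminf r(n)/n < 1/\theta$. This proves \eqref{BKKrep}, and \eqref{BKKmu} follows from Lemma~\ref{approx}.

Now let $\xi$ be as in Theorem~\ref{BKK1} and put $\rho = \limsup p(n,\xi,b)/n$. The case $\mu = 2$ is contained in Theorem~\ref{thm1}. If $\eta = \mu - 2$ is positive, then \eqref{BKKbound} is the smaller root of
$$
Q(X) = 4\eta X^2 - (9\eta+3) X + 4.
$$
This root is less than $4/3$, because $Q(4/3) = -44\eta/9 < 0$. We may therefore assume that $\rho < 4/3$. Then \eqref{BKKmu} says that $Q(\rho) \le 0$, so $\rho$ is at least the smaller root.
\end{proof}

\end{document}
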